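\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Electroweak Corrections at Two Loops\\ for Arbitrary Higgs Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We calculate in closed form the complete electroweak corrections of order $G_F^2m_t^4$ for a Higgs boson of any mass, with arbitrary couplings to the vector bosons and to the top quark, CP-even or CP-odd. They affect only the parameters $\epsilon_1$ and $\epsilon_b$. The result goes one order beyond the existing next-to-leading logarithmic predictions and involves no expansion in the anomalous couplings. For an anomalous top Yukawa coupling generated at a scale $\Lambda$, it replaces $\log(\Lambda/M_Z)$ by $\log(\Lambda/343~{\rm GeV})$ in the dominant shift of the $W$ mass. This is a reduction of $55\%$ at $\Lambda=1$ TeV.
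\end{abstract}

\section{Introduction}

With the Higgs mass known, the ElectroWeak Precision Tests (EWPT) have become a test of the Higgs couplings. In the review of Ref.~\cite{review}, which is our starting point, this sensitivity is described by the one loop formulae \cite{BBRV}
\begin{equation}
\delta\epsilon_1=-\frac{3\alpha}{8\pi c_W^2}(1-\kappa_V^2)\log\frac{\Lambda}{m_H},\qquad
\delta\epsilon_3=\frac{\alpha}{24\pi s_W^2}(1-\kappa_V^2)\log\frac{\Lambda}{m_H}.
\label{oneloop}
\end{equation}
Here $\kappa_V$ is the $HVV$ coupling in units of its Standard Model (SM) value, and $\delta\epsilon_i=\epsilon_i-\epsilon_i^{SM}$, with the $\epsilon_i$ of Ref.~\cite{eps}. The same review gives the two loop heavy-top corrections, of second order in
\begin{equation}
x=\frac{G_Fm_t^2}{8\sqrt2\,\pi^2},
\end{equation}
for SM couplings only. We compute the full $O(x^2)$ corrections for arbitrary couplings. This extends the present knowledge in three ways:
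\begin{itemize}
\item It gives the non-logarithmic terms in both $\epsilon_1$ and $\epsilon_b$, with their exact dependence on $m_H/m_t$;
\item It is exact in the deviations from the SM, including a CP-odd top coupling;
\item It applies unchanged to any number of scalars that are singlets of the custodial symmetry.
\end{itemize}
The result is stated in Section 3, derived in Section 4 and applied in Section 5. Section 6 lists what it leaves out.

\section{The earlier calculations}

In the SM the $O(x^2)$ correction to the $\rho$ parameter was first obtained for a light Higgs boson \cite{vdBH}. Barbieri, Beccaria, Ciafaloni, Curci and Vicer\'e then showed that all the leading top effects can be computed in the \emph{gaugeless limit}, with the vector bosons as external sources, and that they are contained in $\rho$ and in the $Z\to b\bar b$ vertex \cite{BBCCV}. We use their method. Compact expressions for any $m_H$ were given in Ref.~\cite{FTJ}. Related calculations exist in the two-doublet model \cite{HH}.

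Away from the SM, eq.~(\ref{oneloop}) is still the formula used in the latest global fit \cite{Gfitter}. The one loop logarithms due to anomalous gauge couplings of the top were found in Ref.~\cite{MY}. Double logarithms follow by iterating one loop anomalous dimensions \cite{JMT}, as has been done for composite Higgs models \cite{Stefanek} and can be done for axion-like particles \cite{ALP}.

In 2026 the two loop anomalous dimensions of the dimension six operators were completed \cite{BFT}. They imply that the EWPT are sensitive to the top Yukawa coupling \cite{MOR,BGT}, and they have been used to predict all the precision observables at next-to-leading logarithmic accuracy \cite{HS}. The next order requires the two loop matrix elements at the weak scale. According to Ref.~\cite{HS}, these are available only for some four-quark operators \cite{HSchnell} and for the Higgs self-coupling \cite{trilinear}. To our knowledge they have not been given for the Higgs couplings to the top and to the vector bosons.

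\section{The corrections to $\epsilon_1$ and $\epsilon_b$}

\subsection{The effective Lagrangian}

In Euclidean space, with $\varphi=h/v$ and $U$ the Goldstone matrix, we take
\begin{align}
\mathcal L={}&\tfrac12(\partial h)^2+\mathcal V(h)+\frac{v^2}{4}F\,{\rm Tr}(D_\mu U^\dagger D_\mu U)
+\bar q_L\slashed Dq_L+\bar t_R\slashed Dt_R
+\Big[mM\,\bar q_LU\tbinom10t_R+{\rm h.c.}\Big],\nonumber\\
F={}&1+2\kappa_V\varphi+\kappa_{2V}\varphi^2+\dots,\qquad
M=1+\kappa\varphi+\kappa_{2t}\varphi^2+\dots,\qquad \kappa=\kappa_t+i\tilde\kappa_t .
\label{L}
\end{align}
All the other fermions are massless. We define $\sigma=\kappa_t^2+\tilde\kappa_t^2$ and $\eta=\kappa_t^2-\tilde\kappa_t^2$. In the SM $\kappa_V=\kappa=\sigma=\eta=1$.

Six further operators are needed as counterterms. With $i\Omega^i_\mu\tau^i=U^\dagger D_\mu U$ and $q'_L=U^\dagger q_L$ they are
\begin{align}
\Delta\mathcal L={}&i\Omega^3_\mu\big(c_L\,\bar t'_L\gamma_\mu t'_L+c_R\,\bar t_R\gamma_\mu t_R-c_b\,\bar b'_L\gamma_\mu b'_L\big)
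+ic_\pm\sum_{i=1,2}\Omega^i_\mu\,\bar q'_L\gamma_\mu\tau^iq'_L\nonumber\\
&-\frac{v^2}{2}c_T\,\Omega^3_\mu\Omega^3_\mu-\frac{2c_4}{v^2}(\bar b'_Lt_R)(\bar t_Rb'_L).
\label{DL}
\end{align}
The coefficients are defined at a scale $\mu$ in the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$. We count $c_{L,R,\pm,4}$ as $O(x)$ and $c_{T,b}$ as $O(x^2)$, the orders at which they are generated. The top mass $m_t$ is the pole mass.

\subsection{The result}

Let $z=m_H^2/m_t^2$, $\ell=\log z$ and $L=\log(\mu^2/m_t^2)$. In the gaugeless limit, through $O(x^2)$,
\begin{align}
\delta\epsilon_1&=c_T+3x\big[2c_\pm-4L(c_L-c_R-c_\pm)\big]+3x^2\,\delta\rho^{(2)},\label{e1}\\
\delta\epsilon_b&=c_b-2x\big[2c_\pm-(2L+1)c_L+\tfrac14(2L-1)c_R+Lc_4\big]-2x^2\,\delta\tau^{(2)},\label{eb}
\end{align}
while $\epsilon_2$ and $\epsilon_3$ are unchanged. The two loop terms have the form
\begin{equation}
\delta\rho^{(2)}=(\kappa_V^2-1)\rho_V+(\kappa_V\kappa_t-1)\rho_{Vt}+(\sigma-1)\rho_\sigma+(\eta-1)\rho_\eta,
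\label{dec}
\end{equation}
and the same with $\rho\to\tau$. They do not depend on $\kappa_{2V}$, on $\kappa_{2t}$ or on the Higgs self-couplings. The eight functions are
\begin{align}
\rho_V&=4L+9+2\hat Y,\nonumber\\
\rho_{Vt}&=-3L^2-2L+\tfrac{57}4+4\hat Y+2\hat X-8f_2,\nonumber\\
\rho_\sigma&=\tfrac32L^2+2L-\tfrac38+\hat W+\hat X,\nonumber\\
\rho_\eta&=2L-\tfrac32+2\beta,\label{rho}\\[4pt]
\tau_V&=\tfrac12L^2+2L+\tfrac{11}4+\tfrac52z-2z^2+2z(1-z)\ell
+z(\tfrac72-2z)\chi+(2z-1)\phi_1+(1-\tfrac z2)\phi,\nonumber\\
\tau_{Vt}&=-\tfrac94L^2-\tfrac{15}2L-\tfrac{39}{16}-z(3+2\ell)+\tfrac32\hat X-6f_2+z(z-2)\phi-z^2\chi,\nonumber\\
\tau_\sigma&=\tfrac98L^2+\tfrac52L-\tfrac{15}{32}+\hat W+\tfrac14\hat X,\nonumber\\
\tau_\eta&=2L-1+2\beta .\label{tau}
\end{align}
They are built, for any $z>0$, from
\begin{equation}
f_1={\rm Li}_2(1-z),\quad
f_2=\frac z2\int_0^1\! d\lambda\,\frac{\log[z\lambda(1-\lambda)]}{1-z\lambda(1-\lambda)},\quad
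\beta=-\int_0^1\! d\lambda\,\log[\lambda^2+z(1-\lambda)]
\end{equation}
through the combinations
\begin{gather}
\phi_1=(z-1)f_1,\qquad \phi=\phi_1-(z-4)f_2,\qquad \chi=-z\Big(\frac{\ell^2}2+\frac{\pi^2}6\Big)-\phi_1,\nonumber\\
\hat X=(1-z)\phi+z(f_2-1-\ell),\qquad \hat Y=\phi-\ell-\frac{\phi_1+\pi^2/6}{z},\nonumber\\
\hat W=2f_2+z(1-\ell)+(2-z)\beta .
\end{gather}
For $z<4$ one has $f_2=-2\sqrt{z/(4-z)}\;{\rm Cl}_2(2\arcsin\frac{\sqrt z}2)$ and $\beta=2-\frac z2\ell-\gamma$, with $\gamma=\sqrt{z(4-z)}\arccos\frac{\sqrt z}2$. Numerical values are given in Table 1.

\begin{table}[tb]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{c|cccc|cccc}
&$\rho_V$&$\rho_{Vt}$&$\rho_\sigma$&$\rho_\eta$&$\tau_V$&$\tau_{Vt}$&$\tau_\sigma$&$\tau_\eta$\\\hline
$L^2$&$0$&$-3$&$3/2$&$0$&$1/2$&$-9/4$&$9/8$&$0$\\
$L$&$4$&$-2$&$2$&$2$&$2$&$-15/2$&$5/2$&$2$\\
$1$&$-0.744$&$-3.098$&$-2.166$&$-0.407$&$0.133$&$0.697$&$-0.797$&$0.093$
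\end{tabular}
\caption{Coefficients of $L^2$, $L$ and $1$ for $m_t=172.5$ GeV and $m_H=125.2$ GeV. For these masses $x=3.108\cdot10^{-3}$, $f_1=0.5455$, $f_2=-0.7550$ and $\beta=0.5464$.}
\end{table}

\section{The two loop calculation}

The graphs made only of quarks and Goldstone bosons are the same as in the SM and cancel in $\delta\epsilon_{1,b}$. Higgs tadpoles are removed by a counterterm in $\mathcal V$. What remains can be written as a one loop quark graph in a background Higgs field, averaged with a single Higgs propagator.

\subsection{One loop integrals}

We set $d=4-2\ve$, $\mu=m_t=1$ and $\int_p=\int d^dp/[\pi^{d/2}\Gamma(1+\ve)]$. This measure differs from the usual $\overline{\rm MS}$ one by a factor $1+O(\ve^2)$, which drops out of renormalized quantities. The Higgs momentum is $k$, and
\begin{equation}
p'=p+k,\quad s=k^2,\quad P=p^2,\quad D=P+1,\quad y=p\cdot p'=\tfrac12(P+P'-s),
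\end{equation}
with $P'=p'^2$ and $D'=P'+1$. Contracting $\varphi(k)\varphi(-k)$ in a function $f(s)$ gives $x\av f$, where
\begin{equation}
\av f=\int_k\frac{f(s)}{s+z}.
\end{equation}
The integrals $A_n=\int_pD^{-n}$ and $N=\int_p(PD^2)^{-1}$ are
\begin{equation}
A_1=-\frac1{\ve(1-\ve)},\qquad A_2=\frac1\ve,\qquad A_3=\frac12,\qquad N=\frac2{d-2}.
\end{equation}
We also need
\begin{gather}
B_0=\int_p\frac1{PP'},\qquad B_1=\int_p\frac1{DP'},\qquad B_2=\int_p\frac1{DD'},\qquad B_{ij}=B_i-B_j,\nonumber\\
C_1=\int_p\frac1{D^2P'},\qquad C_2=\int_p\frac1{D^2D'},\qquad G_{ij}=\int_p\frac1{D^iD'^j}.
\end{gather}
Integration by parts \cite{CT} gives $s\int_p(P^2P')^{-1}=-(d-3)B_0$ and
\begin{align}
(s+1)C_1&=A_2-(d-3)B_1,& 4G_{31}+(s+2)G_{22}&=(6-d)C_2,\nonumber\\
(s+4)C_2&=A_2-(d-3)B_2,& 2G_{22}+2(s+2)G_{31}&=1-(d-4)C_2 .
\label{ibp}
\end{align}
All the reductions below use only these identities, partial fractions and $\int_pP'f(P)=\int_p(P+s)f(P)$. Two combinations recur:
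\begin{equation}
X=(1+s)B_{12}-sC_2-N,\qquad Y=B_{12}+\frac{A_1+B_1}{s}.
\end{equation}

\subsection{The $\rho$ parameter}

Couple a constant source $V_\mu\tau^n$ to $SU(2)_L$, with $n=1$ or $3$. At second order the vacuum energy density is $\frac12v_n^2V^2$, and \cite{BBCCV}
\begin{equation}
v_1^2=\frac1{\sqrt2G_F},\qquad 1-\frac1\rho=\frac{v_1^2-v_3^2}{v_1^2}.
\end{equation}
At the order of interest $\delta\epsilon_1$ is the deviation of $1-1/\rho$ from its SM value. Only graphs with a quark loop contribute, because the bosonic sector is custodially symmetric.

Write $U=e^{i\theta\tau^n}U_\perp$ and absorb the first factor in $q_L$. Then $V$ and $\theta$ appear only through $a_\mu=V_\mu+\partial_\mu\theta$. The two Goldstone bosons in $U_\perp$ do not mix with $h$ and can be dropped. The mixing term $2\kappa_Vv^2\varphi\,V\!\cdot\partial\theta$ is removed by a shift of $\theta$. The shifted field is free and knows nothing of the Higgs couplings, so it can be dropped as well. This leaves
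\begin{equation}
a_\mu=V_\mu+a_\mu^{(1)},\qquad a^{(1)}_\mu(k)=-2\kappa_V\,\frac{k_\mu\,k\cdot V}{s}\,\varphi(k).
\label{a1}
\end{equation}
The inverse Higgs propagator becomes $s+z+\kappa_{2V}V^2-4\kappa_V^2(k\cdot V)^2/s$. Its dependence on $V$ is the same for $n=1$ and $n=3$, and so cancels in $v_1^2-v_3^2$. It does renormalize $v$:
\begin{equation}
v_1^2=v^2\big[1+x(\kappa_{2V}-4\kappa_V^2/d)\av1+\dots\big].
\label{vren}
\end{equation}
The coupling $\kappa_{2t}$ only rescales $m$ by $1+\kappa_{2t}x\av1$. It disappears when the pole mass is used, here and in $\epsilon_b$.

Let $G_t$ and $G_b$ be the propagators of $t_L$ and $b_L$ in the background $\varphi$. At second order in $a_\mu$ the quark determinant contains $G_tG_t+G_bG_b$ for $n=3$ and $2G_tG_b$ for $n=1$. The two effective actions therefore differ by
\begin{equation}
\Gamma_3-\Gamma_1=\tfrac32\,{\rm Tr}\big[\slashed g\,\slashed a\,\slashed g\,\slashed a\,P_L\big],\qquad i\slashed g=G_t-G_b .
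\label{det}
\end{equation}
Terms linear in $a_\mu$ vanish by rotational invariance. The $\gamma_5$ part of the trace vanishes too, since there are only three independent vectors. Expand $G_t$ with the propagator $(1-i\slashed p)/D$ and the vertex $\kappa P_R+\kappa^*P_L$. The coefficients of $1$, $\varphi(k)$ and $\varphi(k)\varphi(-k)$ in $g_\mu$ are
\begin{equation}
g_0=\frac p{PD},\qquad g_1=\frac{\kappa p'+\kappa^*p}{DD'},\qquad
g_2=\frac{\sigma(2y\,p-D\,p')-2\eta\,p}{D^2D'} .
\end{equation}
Insert these and eq.~(\ref{a1}) in eq.~(\ref{det}), and replace $V_\mu V_\nu$ by $V^2\delta_{\mu\nu}/d$. One finds $1-1/\rho=3x(4/d)+3x^2\av r+\dots$, with
\begin{equation}
r=\frac2d\int_p\Big[(d-2)\big(2g_0\cdot g_2+g_1\cdot g_1^*\big)+8\kappa_V\{{\rm Re}\,g_1,g_0\}-4\kappa_V^2\{g_0,g_0'\}\Big].
\label{r}
\end{equation}
Here $g_0'=g_0(p')$ and $\{p,q\}=2(p\cdot k)(q\cdot k)/s-p\cdot q$.

For the last two terms we use $\{p+p',p\}=2\{p,p'\}+\frac12(P-P'+s)$ and
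\begin{equation}
\int_p\frac{2\{p,p'\}}{(P+m_1^2)(P'+m_2^2)}=(m_1^2+m_2^2)B+\frac{\Delta\,[A(m_1)-A(m_2)]+\Delta^2B}{s},
\end{equation}
where $\Delta=m_1^2-m_2^2$, $A(m_i)$ is the tadpole and $B$ is the bubble with these masses. A squared propagator is obtained by differentiating in $m_1^2$. This gives
\begin{equation}
\int_p\{g_0,g_0'\}=-Y,\qquad \int_p\{{\rm Re}\,g_1,g_0\}=\kappa_t\big(Y+\tfrac12X-2C_2\big).
\end{equation}
The first term of eq.~(\ref{r}) contains
\begin{align}
\int_p\big(2g_0\cdot g_2+g_1\cdot g_1^*\big)={}&\sigma\big[X+2C_2+1-2G_{22}-2(s+2)G_{31}\big]\nonumber\\
&+\eta\big[2C_2-(s+2)G_{22}-4G_{31}\big].
\label{tt}
\end{align}
With eqs.~(\ref{ibp}) we arrive at
\begin{equation}
r=\frac8d\Big[\kappa_V^2Y+\kappa_V\kappa_t(2Y+X-4C_2)\Big]
+\frac{2(d-2)}d\Big[\sigma\big(X+(d-2)C_2\big)+\eta(d-4)C_2\Big].
\label{rred}
\end{equation}

\subsection{The $Z\to b\bar b$ vertex}

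Take $n=3$ and write $U\binom10=(e^{i\theta}\sqrt{1-|u|^2},\,u)^T$. Both $b_L$ and $u$ have charge $-1$ under the source. We remove it by multiplying both fields by $e^{iV\cdot x}$, and we absorb $\theta$ in $t_L$. The terms needed at first order in $V$ are then
\begin{equation}
\tfrac12v^2F\,(a_\mu^2+|\partial u|^2)+i\,\bar t_L\slashed a\,t_L+\big[mM(\bar t_L+u\,\bar b_L)t_R+{\rm h.c.}\big],
\end{equation}
with $a_\mu$ again given by eq.~(\ref{a1}). The omitted term $F|u|^2a_\mu^2$ is of order $V^2$ in the graphs with a Higgs line.

The inverse $b_L$ propagator is $iZ_b\slashed q+i\xi\slashed V$. Restoring the charge of $b_L$ shows that $\epsilon_b=-\xi/Z_b$. At one loop $Z_b$ does not involve the Higgs boson, so we only need $\xi$. It is given by the exchange of $u$, with one insertion of $a_\mu$ on the top line:
\begin{equation}
\xi\slashed V=\frac{2m^2}{v^2}\,{\rm Sp}\big[E\,\slashed a\,\bar E\,H\big],\qquad H=M^*(-\partial F\partial)^{-1}M .
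\label{ring}
\end{equation}
Here Sp is the trace over space-time per unit volume, and $E=\langle t_R\bar t_L\rangle$, $\bar E=\langle t_L\bar t_R\rangle$ in the background $\varphi$. In the same expansion as before, $E_0=\bar E_0=1/D$, $H_0=1/P$, and
\begin{gather}
E_1(p',p)=\frac{\kappa^*\slashed p'\slashed p-\kappa}{DD'},\qquad \bar E_1=E_1|_{\kappa\leftrightarrow\kappa^*},\qquad
E_2+\bar E_2=\frac{2\eta(1-P)-4\sigma y}{D^2D'},\nonumber\\
H_1(p',p)=\frac{\kappa^*}P+\frac\kappa{P'}-\frac{2\kappa_Vy}{PP'},\qquad
H_2=\frac\sigma{P'}-\frac{4\kappa_V\kappa_ty}{PP'}+\frac{4\kappa_V^2y^2}{P^2P'}-\frac{4\kappa_V^2}{d\,P}.
\end{gather}
In $H_2$ we have included the replacement of $v$ by $v_1$, eq.~(\ref{vren}). It supplies the last term and cancels a term $-\kappa_{2V}/P$.

Projecting eq.~(\ref{ring}) on $\slashed V$ gives $\xi=2xN+2x^2\av t+\dots$, with
\begin{align}
t=\int_p\bigg[&\frac{2\eta(1-P)-4\sigma y}{PD^3D'}+\frac{H_2}{D^2}
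+\frac{\sigma K-2\eta y}{PD^2D'^2}\nonumber\\
&+2\,\frac{\sigma(yP'-P)+\eta(yP-P')-2\kappa_V\kappa_t\,y(y-1)}{PP'D^2D'}\nonumber\\
&-\frac{4\kappa_V\kappa_t}d\,\frac{y-1}{PD^2D'}
-\frac{2\kappa_V}d\,\frac{\kappa_t(P+P')-2\kappa_Vy}{PP'DD'}\bigg],
\label{t}
\end{align}
where $K=1+[4y^2+(d-4)PP']/d$. The six terms come, in this order, from $E_2+\bar E_2$, $H_2$, $E_1\bar E_1$, $(E_1+\bar E_1)H_1$, $(E_1+\bar E_1)a^{(1)}$ and $a^{(1)}H_1$.

After exchanging $p$ and $p'$ in one term, the coefficient of $\eta$ is $\int_p[2y/(D^2D'^2)-4/(D^3D')]$, the same as in eq.~(\ref{tt}). For the rest we need
\begin{align}
\int_p\frac{2y}{PD^2D'}&=2C_2-X,\qquad\quad
\int_p\frac{2y}{PP'DD'}=(s+2)B_{12}-sB_{01},\nonumber\\
\int_p\frac{4y}{PD^3D'}&=2C_2-2X-1+2(s+2)G_{31},\nonumber\\
\int_p\frac{K}{PD^2D'^2}&=C_1-2G_{22}-\frac{d-1}dX,\nonumber\\
\int_p\frac{4y^2}{PP'D^2D'}&=2N+X+\big[(d-4)(s+1)-s(s+2)\big]B_{12}+s^2B_{01},\nonumber\\
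\int_p\frac{4y^2}{P^2P'D^2}&=2N-s(2s+d-1)B_{01}-(2s+1)\big[(d-3)B_1+A_1\big].
\end{align}
Hence $t=\kappa_V^2t_V+\kappa_V\kappa_t\,t_{Vt}+\sigma t_\sigma+\eta\,t_\eta$, where
\begin{align}
t_V&=\tfrac4d+\tfrac2d(s+2)B_{12}-s\big(2s+d-1+\tfrac2d\big)B_{01}-(2s+1)\big[(d-3)B_1+A_1\big],\nonumber\\
t_{Vt}&=\big(1+\tfrac2d\big)(X-4C_2)-2N+\big[s(s+2)-(d-4)(s+1)\big]B_{12}-s^2B_{01},\nonumber\\
t_\sigma&=(d-2)C_2+X/d,\qquad\quad t_\eta=(d-4)C_2 .
\label{tred}
\end{align}

\subsection{The top mass and the last integration}

The Higgs contribution to the top self-energy on shell gives $m=m_t(1-x\delta_m)$, with
\begin{equation}
\delta_m=\frac\sigma2\big[\av1-A_1+(z-2)B_*\big]-\eta B_*,\qquad B_*=\frac1\ve+\beta .
\end{equation}
Both one loop results are proportional to $m^{d-2}$. We must therefore add $-4(d-2)\delta_m/d$ to $\av r$ and $-2\delta_m$ to $\av t$.

The remaining integrals are standard two loop vacuum integrals \cite{DT}. With $j=1/[2\ve^2(1-\ve)]$ and $j'=j/(1-2\ve)$ they are, up to $O(\ve)$,
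\begin{gather}
\av1=z^{1-\ve}A_1,\qquad \av{C_i}=j+f_i,\qquad \av{B_1}=j'(z-1-2z^{1-\ve})+\phi_1,\nonumber\\
\av{B_{12}}=j'+\phi,\qquad \av{B_{01}}=j'+\chi .
\end{gather}
To recover them, note that $\av{B_0}$, and $\av{C_i}$ at $z=0$, are products of $\Gamma$ functions. The $z$ dependence of $\av{C_i}$ is the convergent integral $-z\int_0^\infty ds\,C_i/(s+z)$, and $\av{B_{1,2}}$ then follow from eqs.~(\ref{ibp}).

Powers of $s$ are removed with $\av{sf}=\int_kf-z\av f$. The only non-zero moments that occur are $\int_kB_2=A_1^2$, $\int_ksB_2=-2A_1^2$ and $\int_kC_2=A_1A_2$. The factor $1/s$ in $Y$ is treated by partial fractions. In this way
\begin{gather}
\av X=\frac1{2\ve^2}+\frac1{2\ve}+\frac32+\hat X,\qquad \av Y=\frac1\ve+4+\hat Y,\nonumber\\
(d-2)\av{C_2}-\av1+A_1-(z-2)B_*=\frac1{\ve^2}+\frac1\ve-1+\hat W,\nonumber\\
(d-4)\av{C_2}+2B_*=\frac1\ve-1+2\beta,
\end{gather}
and for the remaining pieces of eqs.~(\ref{tred})
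\begin{align}
\av{(s+1)B_{12}}&=(1-z)(j'+\phi)-A_1^2,\nonumber\\
\av{s(s+2)B_{12}-s^2B_{01}}&=z(z-2)\phi-z^2\chi-z\big(\tfrac1\ve+4\big),\nonumber\\
\av{(d-3)B_1+A_1}&=(z-1)j+z\big(\tfrac1\ve+2-\ell\big)+\phi_1 .
\end{align}
Substituting in eqs.~(\ref{rred}) and (\ref{tred}), all the poles proportional to $z$ or $z^2$ cancel. What is left are the functions (\ref{rho}) and (\ref{tau}), with their polynomial in $L$ (including the explicit rational constant) replaced by the $p_2/\ve^2+p_1/\ve+p_0$ of Table 2.

\begin{table}[tb]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{c|cccc|cccc}
&$\rho_V$&$\rho_{Vt}$&$\rho_\sigma$&$\rho_\eta$&$\tau_V$&$\tau_{Vt}$&$\tau_\sigma$&$\tau_\eta$\\\hline
$p_2$&$0$&$-3$&$3/2$&$0$&$1/2$&$-9/4$&$9/8$&$0$\\
$p_1$&$2$&$-1/2$&$3/4$&$1$&$1$&$-29/8$&$19/16$&$1$\\
$p_0$&$9$&$59/4$&$-5/8$&$-3/2$&$11/4$&$-37/16$&$-17/32$&$-1$
\end{tabular}
\caption{Poles and rational constants after the renormalization of $m$ and $v$, before the insertion of the counterterms (\ref{DL}).}
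\end{table}

\subsection{Counterterms}

The one loop divergences of eq.~(\ref{L}) are known in full \cite{HEFT}. In the gaugeless limit, after field redefinitions and apart from renormalizations of $\mathcal V$, $F$ and $M$, they are of four kinds:
\begin{itemize}
\item[i)] custodially symmetric bosonic operators with four derivatives;
\item[ii)] a scalar quark bilinear times $\Omega^i_\mu\Omega^i_\mu$, $(\partial h)^2$ or $\Omega_\mu^i\partial_\mu h$;
\item[iii)] products of two scalar quark bilinears;
\item[iv)] a quark current times $\Omega^i_\mu$.
\end{itemize}
Inserted at one loop, the first two kinds affect neither $v_1^2-v_3^2$ nor the $b_L$ propagator. Among the third only $c_4$ contributes, since the others contain no $b$ quark. The fourth kind gives $c_L$, $c_R$ and $c_\pm$. We now determine these four counterterms.

The coefficient $c_4$ adds a constant to $H$. The pole of $\av{H_2}$ is $|\kappa-\kappa_V|^2/\ve$, which fixes it.

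For the currents we move $\theta$ back into the Yukawa term. By eq.~(\ref{a1}) the vertex is then $\varphi(k)\,\bar q_L[\kappa-2\kappa_V\tau^n\,k\cdot V/s]\binom10t_R+{\rm h.c.}$ With $\Pi$ the projector on $t_L$, the poles in the inverse propagators of $t_R$ and $q_L$ are
\begin{equation}
\frac{ix}{2\ve}\big[\sigma\slashed p+(\sigma-2\kappa_V\kappa_t)\tau^n_{11}\slashed V\big],\qquad
\frac{ix}{2\ve}\big[\sigma\Pi\slashed p+\kappa_V(\kappa\Pi\tau^n+\kappa^*\tau^n\Pi)\slashed V\big].
\end{equation}
We normalize the fields and remove the term in $\kappa_V\tilde\kappa_t$ by a phase rotation of $t$. The Goldstone graphs are fixed by the requirement that no pole survives in the SM. The counterterms are thus
\begin{equation}
c_L^{ct}=-c_R^{ct}=2c_\pm^{ct}=\frac{xw}{2\ve},\qquad c_4^{ct}=-\frac x\ve|\kappa-\kappa_V|^2,\qquad
w=1+\sigma-2\kappa_V\kappa_t .
\label{ct}
\end{equation}

The one loop insertions of these operators are, in $d$ dimensions,
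\begin{align}
\delta\epsilon_1&=3x\cdot2(d-2)A_1\Big[c_L-c_R-\frac4dc_\pm\Big],\nonumber\\
\delta\epsilon_b&=-2x\Big[2Nc_\pm+\frac d2A_1c_L+\frac{d-2}dA_2c_R+A_2c_4\Big].
\label{ins}
\end{align}
The first line follows by rescaling the vertices of the one loop quark graphs; only $c_L-c_R$ appears because the vector current is conserved. The second is simplest in terms of $q'_L$, where the $u$ vertex is $(1+c_\pm)\,\bar b'_L(\slashed\partial u)t'_L$. The insertions of $c_L$ and $c_R$ on the top line then give $\int_pP/D^2$ and $(1-2/d)\int_p1/D^2$. The finite parts of eqs.~(\ref{ins}) are the square brackets in eqs.~(\ref{e1}) and (\ref{eb}).

With the counterterms (\ref{ct}), eqs.~(\ref{ins}) add
\begin{align}
\text{to }\delta\rho^{(2)}:&\quad w\Big(-\frac3{\ve^2}+\frac1{2\ve}+\frac14\Big),\nonumber\\
\text{to }\delta\tau^{(2)}:&\quad w\Big(-\frac5{4\ve^2}+\frac1{8\ve}+\frac1{16}\Big)-\frac{|\kappa-\kappa_V|^2}{\ve^2}.
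\end{align}
Since $w=(\sigma-1)-2(\kappa_V\kappa_t-1)$ and $|\kappa-\kappa_V|^2=w+\kappa_V^2-1$, these terms have the structure of eq.~(\ref{dec}). For each of the eight functions they take the form $-2p_2/\ve^2+q_1/\ve+q_0$, with the $p_2$ of Table 2.

For general $\mu$ the two loop graphs carry a factor $e^{2\ve L}$ and the counterterm graphs a factor $e^{\ve L}$. The non-local poles $L/\ve$ therefore cancel, as they must. The local ones are absorbed by $c_T$ and $c_b$, leaving
\begin{equation}
p_2L^2+(2p_1+q_1)L+p_0+q_0 .
\end{equation}
This completes the derivation of eqs.~(\ref{e1})--(\ref{tau}).

\subsection{Comparison with known limits}

At $s=0$ the background is constant, and it only rescales $m$, $v$ and $V$ in the one loop graphs. For example, the top couplings multiply both one loop results by $|M|^{d-2}$. Eqs.~(\ref{rred}) and (\ref{tred}) satisfy these relations for any $d$, as one sees from $X(0)=0$, $Y(0)=2/d$, $C_2(0)=1/2$ and $B_{12}(0)=N$.

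For SM couplings the four functions are added with equal weights. At $L=0$,
\begin{align}
\sum_i\rho_i={}&\tfrac{235}8-4z+\tfrac12(z^2-12z-12)\ell-\frac{\pi^2}z+(z-4)\gamma\nonumber\\
&-\frac3z(z-1)^2(z-2)f_1+3(z^2-6z+10)f_2,\\
\sum_i\tau_i={}&\tfrac{219}{32}-\tfrac{13}4z-2z^2-\frac z4(19+6z)\ell-\frac{z^2}4(7-6z)\Big(\ell^2+\frac{\pi^2}3\Big)+(z-4)\gamma\nonumber\\
&+(z-1)^2\big(4z-\tfrac74\big)f_1-\big(z^3-\tfrac{33}4z^2+18z-7\big)f_2 .
\end{align}
These reproduce the entire $m_H$ dependence of the SM results \cite{BBCCV,FTJ}. In the SM the graphs without a Higgs line bring the two constants to $25+\pi^2/2$ and $9-\pi^2/24$. The limits at $z\to0$ are then the familiar $19-2\pi^2$ and $9-\pi^2/3$.

Finally, in the Warsaw basis of dimension six operators, with $y_t=\sqrt2m_t/v$,
\begin{equation}
\kappa_V=1+v^2C_{H\Box},\quad \kappa=\kappa_V-\frac{v^2C_{tH}}{y_t},\quad
c_T=-\frac{v^2}2C_{HD},\quad c_b=v^2\big(C^{(1)}_{Hq}+C^{(3)}_{Hq}\big).
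\label{warsaw}
\end{equation}
The $\mu$ independence of eqs.~(\ref{e1}) and (\ref{eb}) requires
\begin{equation}
(4\pi)^4\frac{dC_{HD}}{d\log\mu}\supset-18y_t^3\,{\rm Re}\,C_{tH},\qquad
(4\pi)^4\frac{d(C^{(1)}_{Hq}+C^{(3)}_{Hq})}{d\log\mu}\supset-\frac32y_t^3\,{\rm Re}\,C_{tH}.
\end{equation}
Both agree with eq.~(2.16) of Ref.~\cite{HS}, and the first also with eq.~(6) of Ref.~\cite{BGT}.

\section{Examples}

Unless otherwise stated we take the coefficients (\ref{DL}) to vanish at $\mu=\Lambda$, so that $L=\log(\Lambda^2/m_t^2)$. The $W$ mass is shifted by $\delta M_W=M_Wc_W^2\,\delta\epsilon_1/[2(c_W^2-s_W^2)]=57.4~{\rm GeV}\times\delta\epsilon_1$.

\subsection{The top Yukawa coupling}

For $\kappa_V=1$, $\tilde\kappa_t=0$ and $\kappa_t=1+\delta\kappa_t$, Table 1 gives
\begin{align}
\delta\rho^{(2)}&=(6L-8.243)\,\delta\kappa_t+\big(\tfrac32L^2+4L-2.573\big)\delta\kappa_t^2,\nonumber\\
\delta\tau^{(2)}&=\big(\tfrac32L-0.711\big)\delta\kappa_t+\big(\tfrac98L^2+\tfrac92L-0.704\big)\delta\kappa_t^2 .
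\end{align}
At first order in $\delta\kappa_t$ this is
\begin{equation}
\delta\epsilon_1=36x^2\,\delta\kappa_t\log\frac\Lambda{343~{\rm GeV}},\qquad
\delta\epsilon_b=-6x^2\,\delta\kappa_t\log\frac\Lambda{219~{\rm GeV}}.
\label{kt}
\end{equation}
Refs.~\cite{BGT,HS} have $\log(\Lambda/M_Z)$ in place of these logarithms, with the same boundary condition at $\Lambda$. Relative to that estimate, the $y_t^3C_{tH}$ term in $\delta M_W$ is multiplied by $0.45$ for $\Lambda=1$ TeV and by $0.62$ for $\Lambda=3$ TeV.

The difference is independent of $\Lambda$ and amounts to $-26~{\rm MeV}\times\delta\kappa_t$. At the HL-LHC sensitivity, $|\delta\kappa_t|=0.034$, it is $0.9$ MeV. The error on $M_W$ projected for FCC-ee is $0.24$--$0.39$ MeV (both figures as quoted in Ref.~\cite{BGT}).

\subsection{Composite Higgs and other scalars}

For a universal rescaling, $\kappa=\kappa_V$, the terms to be added to eq.~(\ref{oneloop}) are
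\begin{align}
\delta\epsilon_1&=3x^2(1-\kappa_V^2)\big(\tfrac32L^2-6L+6.415\big),\nonumber\\
\delta\epsilon_b&=-2x^2(1-\kappa_V^2)\big(\tfrac58L^2+L-0.126\big).
\end{align}
For $\Lambda=3$ TeV they are $6.1\cdot10^{-4}$ and $-5.0\cdot10^{-4}$ times $(1-\kappa_V^2)$. The first cancels $16\%$ of the one loop effect. Setting $1-\kappa_V^2=-2v^2C_{H\Box}$ and $L=\log(\mu^2/m_t^2)$ turns these expressions into the two loop matrix elements of $C_{H\Box}$ at any scale.

For general couplings the double logarithms are
\begin{equation}
\delta\rho^{(2)}\simeq\tfrac32\big[1-\kappa_V^2+|\kappa-\kappa_V|^2\big]L^2,\qquad
\delta\tau^{(2)}\simeq\big[\tfrac58(1-\kappa_V^2)+\tfrac98|\kappa-\kappa_V|^2\big]L^2 .
\end{equation}
As long as $|\kappa_V|\le1$ they raise $\epsilon_1$ and lower $\epsilon_b$, whatever the top coupling. A CP-odd coupling enters only quadratically:
\begin{equation}
\delta\epsilon_1=3x^2\tilde\kappa_t^2\big(\tfrac32L^2-1.758\big),\qquad
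\delta\epsilon_b=-2x^2\tilde\kappa_t^2\big(\tfrac98L^2+\tfrac12L-0.890\big).
\end{equation}

Every step of Section 4 is linear in the scalar propagator. Each additional custodial singlet therefore adds $\kappa_V^2\rho_V+\kappa_V\kappa_t\rho_{Vt}+\sigma\rho_\sigma+\eta\rho_\eta$ to $\delta\rho^{(2)}$, evaluated with its own mass and couplings, and likewise for $\delta\tau^{(2)}$. This includes a pseudoscalar coupled to the top.

\section{Precision of the result}

Eqs.~(\ref{e1})--(\ref{tau}) are complete at order $x^2$. Three other kinds of contribution have not been computed here.

The first are the QCD corrections, of order $\alpha_Sx^2$. As an indication of their size, replacing the pole mass by a running mass of 163 GeV lowers $x^2$ by $20\%$. This rescales the logarithm and the constant in eq.~(\ref{kt}) alike. When $L$ is large, our formulae are best used at $\mu\simeq m_t$ together with the known running \cite{BFT,HS}.

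The second are the two loop terms with gauge couplings, of order $\alpha x$, which also affect $\epsilon_2$ and $\epsilon_3$. Their logarithms are known at dimension six. In the mixing of $C_{tH}$ into $C_{HD}$ they amount to $-g'^2/y_t^2\simeq-13\%$ \cite{HS}. Their constant terms are still missing.

The third are the values of the coefficients (\ref{DL}) at $\mu=\Lambda$, which depend on the model. They can be as large as the constants of Table 1, and only the sum of the two is independent of the scheme. Once they are obtained by matching, eqs.~(\ref{e1}) and (\ref{eb}) supply the weak scale part of the prediction.

\end{document}
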